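\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\vth}{\vartheta}

\begin{document}
\title[$1$-point functions for orbifolds of lattice VOAs]{$1$-point functions for orbifolds of lattice vertex operator algebras, and two conjectures of Dong and Mason}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the $1$-point function of every state of a lattice VOA $V_L$, for every commuting pair of automorphisms of finite order. This extends the formulas of Mason and Mertens from $V_L^+$ to $V_L^G$ for all finite groups $G$. As an application we prove the conjecture of Dong and Mason that every level one cusp form is the $1$-point function of a Monster-invariant primary state of the Moonshine module. We also disprove their companion conjecture.
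\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Lattice theories $V_L$, their fixed-point subalgebras and their orbifolds are a principal source of vertex operator algebras (VOAs). This paper is about their $1$-point functions. For a VOA $V$ of central charge $c$ these are the traces
\[
Z_V(u,\tau)=\Tr_V o(u)q^{L(0)-c/24}\qquad (u\in V,\ q=e^{2\pi i\tau}).
\]
Mason and Mertens \cite{MM} distinguish three problems about them:
\begin{itemize}
\item[(a)] decide whether they are modular;
\item[(b)] identify their span;
\item[(c)] evaluate them on a basis of $V$.
\end{itemize}

For the Heisenberg VOA $M$ and for $V_L$, Problem (b) was treated by Dong, Mason and Nagatomo \cite{DMN} and Problem (c) by Mason and Tuite \cite{MT}. The main results of \cite{MM} solve (c) for the fixed points $M^+$ and $V_L^+$ of the involution $t$ lifting $-1$. Ampagouni \cite{A} has since added the $t$-twisted sector when $L$ is unimodular. For isometries of prime order, the characters of the orbifold modules are computed in \cite{BEKT}.

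\medskip
Our first result, Theorem \ref{thmmain}, places no restriction on the lattice, the finite order automorphisms or the state. It evaluates the trace on any irreducible $\sigma$-twisted $V_L$-module, with any automorphism $g$ commuting with $\sigma$ inserted. The answer is a sum over involutions, as in \cite{MT,MM}, but the Eisenstein series are replaced by endomorphisms of $\CC\otimes L$. This solves Problem (c) for $V_L^G$, where $G\leq\Aut(V_L)$ is any finite group. In twisted sectors the formula contains certain constants, which are finite-dimensional traces on the vacuum space of the module.

\medskip
We then use the formula to study a sharper form of Problem (b): which functions come from \emph{primary} states, that is, from Virasoro highest weight vectors? Dong and Mason \cite{DM} solved (b) for the Moonshine module $V^\natural$ and made two conjectures. Here $Z(v,g,\tau)=\Tr_{V^\natural}o(v)gq^{L(0)-1}$ for $g$ in the Monster.
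\begin{itemize}
\item[(A)] Every cusp form of weight $k$ on $\SL_2(\ZZ)$ equals $Z_{V^\natural}(v,\tau)$ for a Monster-invariant primary state $v$ of weight $k$.
\item[(B)] If $Z_{V^\natural}(v,\tau)$ is a cusp form, then so is every $Z(v,g,\tau)$.
\end{itemize}
By \cite{DM} and work of Hurley \cite{H1}, (A) holds for $k=12,16,18,20,22,26$, the weights in which the space of cusp forms has dimension one (see the account in \cite{H2}). The analogue of (A) for $V_{E_8}$ was deduced in \cite{DMN} from a theorem of Waldspurger. We settle both conjectures.

\begin{thm}\label{thmmoon}
Conjecture {\rm(A)} is true in every weight. Conjecture {\rm(B)} is false: it fails for a Monster-invariant primary state of weight $12$ and every involution $g$ of the Monster.
\end{thm}

The proof of (A) is constructive. In every $V_L^+$ of rank at least $3$ we exhibit primary states whose $1$-point functions are, up to an eta-quotient, products of two Legendre polynomials. These functions span the $1$-point functions of all states with nonzero lattice charge (Theorem \ref{thmplus}). From this we determine the $1$-point functions of the primary states of weight at least $3$ in the $\ZZ_2$-orbifold of every even unimodular lattice of rank at most $32$ (Theorem \ref{thmorb}). The Moonshine module is one of these orbifolds.

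\medskip
Section \ref{S2} fixes notation. Section \ref{S3} contains the recursion, and Section \ref{S4} solves it. Primary states are the subject of Section \ref{S5}, and Theorem \ref{thmmoon} is proved in Section \ref{S6}.

\section{Notation and Background}\label{S2}

\subsection{Modular forms}\label{SS21}
Let $B_k(x)$ be the Bernoulli polynomials, so that $e^{xz}/(e^z-1)=\sum_{k\geq0}B_k(x)z^{k-1}/k!$. For even $k\geq 2$ put
\[
E_k(\tau)=-\frac{B_k(0)}{k!}+\frac{2}{(k-1)!}\sum_{n\geq1}\frac{n^{k-1}q^n}{1-q^n},\qquad F_k(\tau)=2E_k(2\tau)-E_k(\tau),
\]
and put $E_k=F_k=0$ for odd $k$. Let $R_k$ be the space of holomorphic modular forms of weight $k$ on $\Gamma_0(2)$. Then $F_k\in R_k$, $\dim R_{2n}=\lfloor n/2\rfloor+1$, and $R_k=0$ for odd $k$. Set
\[
\vth=\frac{\eta(2\tau)^2}{\eta(\tau)},\qquad \psi=\frac{\eta(\tau)^{16}}{\eta(2\tau)^8}.
\]
The forms $\vth^8=q+\cdots$ and $\psi=1+\cdots$ lie in $R_4$ and have no zeros in the upper half-plane. Let $S$, $T$ be the usual generators of $\SL_2(\ZZ)$, acting by the slash operator in the relevant weight. Then
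\begin{equation}\label{eqS}
\vth^8|S=2^{-8}\frac{\eta(\tau/2)^{16}}{\eta(\tau)^8},\qquad
\psi|S=16\frac{\eta(\tau)^{16}}{\eta(\tau/2)^8},\qquad
F_k|S=2^{1-k}E_k(\tau/2)-E_k(\tau).
\end{equation}
In particular $\vth^8|S$ has order $0$ in $q$, and $\psi|S$ has order $1/2$.

\subsection{Lattice VOAs and their automorphisms}
Let $L$ be a positive-definite even lattice of rank $d$, and let $H=\CC\otimes L$. We write $V_L=\bigoplus_{\alpha\in L}M\otimes e^\alpha$. The cocycle $\epsilon$ is taken to be bimultiplicative, and $te^\alpha=e^{-\alpha}$.

We use Zhu's square bracket modes \cite{Z}, defined by $Y[v,z]=Y(e^{zL(0)}v,e^z-1)$. For $a,b\in H$ they satisfy
\begin{equation}\label{eqheis}
[a[m],b[n]]=m(a,b)\delta_{m+n,0},\qquad a[m]e^\alpha=\delta_{m,0}(a,\alpha)e^\alpha\quad(m\geq0),
\end{equation}
and, as an identity of polynomials in $r$,
\begin{equation}\label{eqbinom}
\sum_{i\geq0}\binom ri a(i)=\sum_{m\geq0}\frac{r^m}{m!}a[m].
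\end{equation}
The Virasoro algebras $\{L(n)\}$ and $\{L[n]\}$ have the same primary states, with the same weights.

Call $g\in\Aut(V_L)$ \emph{adapted} if it preserves $H\subseteq (V_L)_1$. It then acts on $H$ by an isometry of $L$, again written $g$, and $ge^\alpha=\epsilon_g(\alpha)e^{g\alpha}$ for certain scalars $\epsilon_g(\alpha)$.

\begin{lem}\label{lemconj}
Two commuting automorphisms of $V_L$ of finite order are simultaneously conjugate in $\Aut(V_L)$ to adapted automorphisms.
\end{lem}
\begin{proof}
By a theorem of Borel and Mostow \cite{BM}, a finite abelian group of automorphisms of the reductive Lie algebra $(V_L)_1$ preserves some Cartan subalgebra. This subalgebra is carried to the Cartan subalgebra $H$ by a product of operators $e^{a(0)}$ with $a\in(V_L)_1$. These operators are automorphisms of $V_L$.
\end{proof}

\subsection{Twisted modules}\label{SS23}
Fix commuting adapted automorphisms $\sigma,g$ of finite order, an irreducible $\sigma$-twisted $V_L$-module $W$, and an invertible operator $\phi$ on $W$ with
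$\phi Y_W(v,z)\phi^{-1}=Y_W(gv,z)$. We wish to compute
\[
Z_W(u;\phi)=\Tr_W o(u)\phi\, q^{L(0)-d/24},
\]
where $o(u)$ is the degree-preserving part of $Y_W(u,1)$. We treat these traces as formal series. They converge by \cite{DLM}.

For $r\in\QQ$ let $H_r$ be the $e^{2\pi ir}$-eigenspace of $\sigma$ in $H$, and let $\pi_r$ be the projection onto it. Our convention is that $a\in H_r$ has modes $a(n)$ with $n\in r+\ZZ$. For general $a\in H$ we put $a(r)=(\pi_ra)(r)$. Sums and products over $r$ run over the rationals with $H_r\neq0$.

We recall the structure of $W$ (see \cite{FLM,BK}). Let $\Omega$ be the common kernel of the $a(r)$ with $r>0$, and let $\mathcal S$ be the symmetric algebra on the $a(-r)$ with $r>0$. Then
\[
W=\bigoplus_{\nu\in H_0}W_\nu,\qquad W_\nu=\mathcal S\otimes\Omega_\nu,
\]
where $a(0)$ acts on $\Omega_\nu\subseteq\Omega$ as $(a,\nu)$. Each $\Omega_\nu$ is finite-dimensional, and $L(0)$ acts on it as
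\[
\tfrac12(\nu,\nu)+\rho,\qquad \rho=\tfrac14\sum_{0\leq x<1}x(1-x)\dim H_x.
\]
The operator $\phi$ acts on $\mathcal S$ through $g$, and it maps $\Omega_\nu$ to $\Omega_{g\nu}$. The relations $[a(r),Y_W(e^\alpha,1)]=(\pi_ra,\alpha)Y_W(e^\alpha,1)$ force
\begin{equation}\label{eqY}
Y_W(e^\alpha,1)=\exp\Big(\sum_{r>0}\frac{\alpha(-r)}r\Big)\exp\Big(-\sum_{r>0}\frac{\alpha(r)}r\Big)\otimes U_\alpha,
\qquad U_\alpha:\Omega_\nu\to\Omega_{\nu+\pi_0\alpha}.
\end{equation}
When $(1-g)\nu=\pi_0\alpha$, we define the constant
\[
c(\alpha,\nu)=\Tr_{\Omega_\nu}U_\alpha\phi.
\]
The operators $U_\alpha$ are part of the explicit construction of $W$ in \cite{BK}. We shall need two cases.
\begin{itemize}
\item If $W=V_L$ and $\phi=g$, then $\nu\in L$ and $c(\alpha,\nu)=\epsilon_g(\nu)\epsilon(\alpha,g\nu)$.
\item If $L$ is unimodular and $W=V_L^T$ is the irreducible $t$-twisted module, then $\Omega=\Omega_0$ has dimension $2^{d/2}$, $\rho=d/16$, and $U_\alpha$ is the scalar $2^{-(\alpha,\alpha)}$ for $\alpha\in2L$ (see \cite{FLM} and \cite[Section 4]{DM}).
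\end{itemize}

\subsection{Operator-valued Eisenstein series}
For $k\geq1$ define an endomorphism of $H$ by
\begin{equation}\label{eqE}
\sE_k=-\frac1{k!}\sum_{0\leq x<1}B_k(x)\pi_{-x}
+\frac1{(k-1)!}\sum_{r>0}r^{k-1}\left(\frac{gq^r}{1-gq^r}\pi_{-r}+(-1)^k\frac{g^{-1}q^r}{1-g^{-1}q^r}\pi_r\right).
\end{equation}
For $k\geq2$ its eigenvalues are twisted Eisenstein series of the kind introduced in \cite{DLM}, and its adjoint is $(-1)^k\sE_k$. In the following three cases $\sE_k$ is a scalar:
\begin{equation}\label{eqtable}
\begin{array}{c|ccc}
(\sigma,g)&(1,1)&(1,t)&(t,1)\\ \hline
\sE_1&1/2&1/2&0\\
\sE_k\ (k\geq2)&E_k&F_k&F_k|S
\end{array}
\end{equation}

\section{Twisted Zhu recursion}\label{S3}
The recursion below is a version of those of Zhu \cite{Z} and of Dong, Li and Mason \cite[Theorem 8.4]{DLM}. We apply it to one space $W_\nu$ at a time. This turns the zero mode term into a scalar, so that the recursion closes.

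Let $v\in M\otimes e^\alpha$. The operator $Y_W(v,1)\phi$ shifts $\nu$ to $g\nu+\pi_0\alpha$. Therefore
\begin{equation}\label{eqsplit}
Z_W(v;\phi)=\sum_{(1-g)\nu=\pi_0\alpha}Z_\nu(v),\qquad Z_\nu(v):=\Tr_{W_\nu}Y_W(v,1)\phi\,q^{L(0)-d/24}.
\end{equation}

\begin{prop}\label{proprec}
Let $v\in M\otimes e^\alpha$ and $(1-g)\nu=\pi_0\alpha$. For $a\in H$ and $n\geq1$,
\[
Z_\nu(a[-n]v)=\delta_{n,1}(a,\nu)Z_\nu(v)+\sum_{m\geq0}(-1)^{m+1}\binom{n+m-1}{m}Z_\nu\big((\sE_{n+m}a)[m]v\big).
\]
\end{prop}
\begin{proof}
By linearity we may assume that $a\in H_{-x}$ with $0\leq x<1$, and that $ga=\zeta a$. Let $e_k$ be the eigenvalue of $\sE_k$ on $a$. For $r\in-x+\ZZ$ put
\[
A_r=\Tr_{W_\nu}a(r)Y_W(v,1)\phi\,q^{L(0)-d/24}.
\]
If $x=0$, then $A_0=(a,\nu)Z_\nu(v)$. If $x\neq0$, there is no term $A_0$ and $(a,\nu)=0$.

The commutator formula and \eqref{eqbinom} give
\[
[a(r),Y_W(v,1)]=\sum_{m\geq0}\frac{r^m}{m!}Y_W(a[m]v,1).
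\]
Moreover $a(r)\phi q^{L(0)}=\zeta^{-1}q^r\phi q^{L(0)}a(r)$, and $a(r)$ preserves $W_\nu$. Cyclicity of the trace therefore yields
\[
(1-\zeta^{-1}q^r)A_r=\sum_{m\geq0}\frac{r^m}{m!}Z_\nu(a[m]v).
\]
It follows that
\begin{equation}\label{eqred}
\sum_rA_re^{-rz}=(a,\nu)Z_\nu(v)+\sum_{m\geq0}\frac{(-\partial_z)^mP(z)}{m!}Z_\nu(a[m]v),
\end{equation}
where $P(z)=\sum_{0\neq r\in-x+\ZZ}e^{-rz}/(1-\zeta^{-1}q^r)$. Separating positive from negative $r$, we find for $\operatorname{Re}z>0$ that
\[
P(z)=\frac{e^{xz}}{e^z-1}+\sum_{0<r\in-x+\ZZ}\frac{\zeta^{-1}q^re^{-rz}}{1-\zeta^{-1}q^r}-\sum_{0<r\in x+\ZZ}\frac{\zeta q^re^{rz}}{1-\zeta q^r}.
\]
The coefficient of each power of $q$ is meromorphic in $z$. By \eqref{eqE}, the expansion at $z=0$ is $P(z)=z^{-1}-\sum_{k\geq1}e_kz^{k-1}$.

By associativity for twisted modules, a matrix coefficient of $Y_W(a,y)Y_W(v,1)$ converges for $|y|>1$ to $y^x$ times a rational function. Its expansion at $y=1$ is the corresponding matrix coefficient of $Y_W(Y(a,y-1)v,1)$. Put $y=e^z$. Each power of $q$ involves only finitely many matrix coefficients, so the left side of \eqref{eqred} has Laurent expansion $Z_\nu(Y[a,z]v)$ at $z=0$. Now compare the coefficients of $z^{n-1}$ in \eqref{eqred}.
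\end{proof}

\section{Calculation of the $1$-point functions}\label{S4}

\subsection{The general formula}
Keep the notation of Subsection \ref{SS23}, and define
\[
\Xi_\alpha(\tau)=\frac{q^{\rho-d/24}}{\prod_{r>0}\det_{H_{-r}}(1-gq^r)}\,
\exp\left(-\sum_{r>0}\frac1r\Big(\frac{gq^r}{1-gq^r}\pi_{-r}\alpha,\ \alpha\Big)\right).
\]
When $\sigma=1$, expanding the geometric series gives
\begin{equation}\label{eqXi}
\Xi_\alpha(\tau)=q^{-d/24}\prod_{n\geq1}\frac{(1-q^n)^{(g^n\alpha,\alpha)}}{\det_H(1-gq^n)}.
\end{equation}

\begin{thm}\label{thmmain}
Let $u=a_1[-n_1]\cdots a_p[-n_p]e^\alpha$, with $a_i\in H$, $n_i\geq1$ and $\alpha\in L$. Put
\begin{align*}
C_{ij}&=(-1)^{n_j+1}\frac{(n_i+n_j-1)!}{(n_i-1)!\,(n_j-1)!}\,(\sE_{n_i+n_j}a_i,a_j),\\
D_i(\nu)&=\delta_{n_i,1}(a_i,\nu)-(\sE_{n_i}a_i,\alpha).
\end{align*}
Then $C_{ij}=C_{ji}$, and
\[
Z_W(u;\phi)=\Xi_\alpha(\tau)\sum_{(1-g)\nu=\pi_0\alpha}c(\alpha,\nu)\,q^{(\nu,\nu)/2}\sum_{\iota}\prod_{(ij)}C_{ij}\prod_{(i)}D_i(\nu).
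\]
Here $\iota$ runs over the permutations of $\{1,\dots,p\}$ with $\iota^2=1$, and the products run over the $2$-cycles and the fixed points of $\iota$.
\end{thm}
\begin{proof}
The symmetry of $C_{ij}$ holds because $\sE_k$ has adjoint $(-1)^k\sE_k$ for $k\geq2$. By \eqref{eqsplit} it suffices to compute $Z_\nu(u)$.

Write $u\setminus I$ for the state obtained by deleting the factors with indices in $I$. Proposition \ref{proprec} and \eqref{eqheis} give
\[
Z_\nu(u)=D_1(\nu)Z_\nu(u\setminus\{1\})+\sum_{j=2}^pC_{1j}Z_\nu(u\setminus\{1,j\}).
\]
The sum over $\iota$ satisfies the same recursion, according as $\iota(1)=1$ or $\iota(1)=j$. So $Z_\nu(u)$ is that sum multiplied by $Z_\nu(e^\alpha)$.

It remains to compute $Z_\nu(e^\alpha)$, which we do by the method of \cite[Lemma 4.1]{DM}. By \eqref{eqY}, it is $c(\alpha,\nu)q^{(\nu,\nu)/2+\rho-d/24}$ times a trace over $\mathcal S$. For each $r>0$ choose a basis of $H_{-r}$ consisting of eigenvectors of $g$. Let $b$ be one of them, with $gb=\zeta b$, and let $b^*\in H_r$ be the corresponding vector of the dual basis. Put $X=b(-r)$, so that $b^*(r)=r\partial_X$.

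The trace over $\mathcal S$ is the product, over all $r$ and $b$, of the factors
\[
\Tr_{\CC[X]}e^{AX}e^{B\partial_X}y^{X\partial_X}=\sum_{n\geq j\geq0}\binom nj\frac{(AB)^j}{j!}y^n=\frac1{1-y}\exp\Big(\frac{ABy}{1-y}\Big),
\]
where $A=(\alpha,b^*)/r$, $B=-(\alpha,b)$ and $y=\zeta q^r$. Since $\sum_b(\alpha,b^*)b=\pi_{-r}\alpha$, this product is $q^{d/24-\rho}\Xi_\alpha$.
\end{proof}

\subsection{Fixed-point subalgebras and orbifolds}
The assumption that $\sigma$ and $g$ are adapted costs nothing. In general, Lemma \ref{lemconj} provides $x\in\Aut(V_L)$ such that $x\sigma x^{-1}$ and $xgx^{-1}$ are adapted. Theorem \ref{thmmain} then applies to the twisted module with vertex operators $Y_W(x^{-1}v,z)$. It gives $Z_W(x^{-1}u;\phi)$ for all $u$ as above, and the states $x^{-1}u$ span $V_L$.

For any finite group $G\leq\Aut(V_L)$ and $u\in V_L^G$ we have
\[
Z_{V_L^G}(u,\tau)=\frac1{|G|}\sum_{g\in G}Z_{V_L}(u;g).
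\]
Every term on the right is now known, so Problem (c) is solved for $V_L^G$. By \eqref{eqtable}, the choice $G=\langle t\rangle$ gives the formulas of \cite{MM}. The proof also applies to $W=M$ with $\alpha=\nu=0$, and so covers $M^G$ for every finite group $G$ of isometries of $H$.

\begin{rmk}
Let $W$ be twisted by $\sigma\in G$. The elements of $C_G(\sigma)$ that stabilize $W$ act on it projectively, and the projection onto an isotypic component is a linear combination of the corresponding operators $\phi$. Thus Theorem \ref{thmmain} also gives the $1$-point functions of the $V_L^G$-modules cut out in this way.

This includes all cyclic orbifolds of $V_L$ for unimodular $L$, in the sense of \cite{EMS}. Indeed, the zero mode of a state in a twisted summand permutes the summands without fixed points, and so has trace zero. The orbifold by $t$ is the case treated in \cite{A}.
\end{rmk}

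\section{Primary states}\label{S5}

\subsection{Symmetrized lattice VOAs}
Call a state of $V_L^+$ \emph{charged} if it lies in $\bigoplus_{\alpha\neq0}M\otimes e^\alpha$. Thus $V_L^+$ is the direct sum of $M^+$ and the space of charged states. Throughout this section $2m$ denotes the minimal norm of $L$.

\begin{thm}\label{thmplus}
Let $d\geq3$. The $1$-point functions of the charged states of $V_L^+$ of square bracket weight $k$ form the space
\[
\frac{\eta(\tau)^d}{\eta(2\tau)^d}\,\vth^{8m}R_{k-4m}.
\]
Every element of this space is the $1$-point function of a primary state of weight $k$.
\end{thm}

Let $u\in M\otimes e^\alpha$ with $\alpha\neq0$. The untwisted trace of $o(u)$ vanishes, so $Z_{V_L^+}(u+tu,\tau)=Z_{V_L}(u;t)$. By Theorem \ref{thmmain} this is zero unless $\alpha=2\beta$ with $\beta\in L$. In that case only $\nu=\beta$ contributes, $c(2\beta,\beta)=1$, and $D_i(\nu)=0$ whenever $n_i=1$. From \eqref{eqtable} and \eqref{eqXi} we obtain
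\begin{equation}\label{eqplus}
Z_{V_L^+}(u+tu,\tau)=\frac{\eta(\tau)^d}{\eta(2\tau)^d}\,\vth^{4(\beta,\beta)}\,\Phi_u(F_2,F_4,\dots).
\end{equation}
Here $\Phi_u$ is the polynomial given by the sum over involutions, extended linearly in $u$. If $u$ has square bracket weight $k$, then $\Phi_u(F_2,F_4,\dots)\in R_{k-2(\beta,\beta)}$.

To produce primary states, define Schur polynomials $S_N(b)$, for $b\in H$, by
\[
\mathcal E_b(z)=\exp\Big(\sum_{n\geq1}\frac{b[-n]}nz^n\Big)=\sum_{N\geq0}S_N(b)z^N.
\]
The next lemma is the simplest case of the classical description of singular vectors in Fock modules by Schur functions; see \cite{WY}. The freedom we exploit is that $b_1$ and $b_2$ need not lie in $L$, or even be real.

\begin{lem}\label{lemprim}
Let $d\geq3$, $0\neq\gamma\in L$ and $N_1,N_2\geq0$. There are orthogonal vectors $b_1,b_2\in H$ with
\[
(b_i,b_i)=2,\qquad (b_i,\gamma)=1-N_i\qquad(i=1,2).
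\]
For any such vectors, $S_{N_1}(b_1)S_{N_2}(b_2)e^\gamma$ is primary of weight $\frac12(\gamma,\gamma)+N_1+N_2$.
\end{lem}
\begin{proof}
Take orthogonal vectors $b_1',b_2',b_3'\in H$ of norm $2$. Choose $\lambda\in\CC$ so that
\[
\gamma'=\tfrac12\big((1-N_1)b_1'+(1-N_2)b_2'+\lambda b_3'\big)
\]
has the same norm as $\gamma$. By Witt's theorem, some isometry of $H$ sends $\gamma'$ to $\gamma$. Let $b_i$ be the image of $b_i'$.

Conjugation by $\mathcal E_b(z)$ replaces $a[j]$ with $a[j]+(a,b)z^j$ for $j>0$, and fixes the other modes. We insert this into the usual quadratic expression for $L[n]$, $n\geq1$. There are no cross terms, because $(b_1,b_2)=0$. With $\mathcal E=\mathcal E_{b_1}(z_1)\mathcal E_{b_2}(z_2)$ the result is
\[
L[n]\,\mathcal Ee^\gamma=\sum_{i=1}^2z_i^n\big(z_i\partial_{z_i}+(b_i,\gamma)+n-1\big)\mathcal Ee^\gamma.
\]
In the coefficient of $z_1^{N_1}z_2^{N_2}$, the $i$th summand carries the factor $N_i-1+(b_i,\gamma)=0$.
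\end{proof}

\begin{lem}\label{lemode}
The series $w(z)=z\exp\big(-\sum_{k\geq2}F_kz^k/k\big)$ satisfies
\[
w'(z)^2=1-3F_2w^2+\vth^8w^4.
\]
\end{lem}
\begin{proof}
For even $k$ we have $F_k=-\frac{B_k(0)}{k!}-\frac2{(k-1)!}\sum_{n\geq1}\frac{n^{k-1}q^n}{1+q^n}$. Summing over $k$ gives
\[
w(z)=2\sinh(z/2)\prod_{n\geq1}\left(\frac{(1-q^ne^z)(1-q^ne^{-z})}{(1-q^n)^2}\right)^{(-1)^n}.
\]
This is the product expansion of Jacobi's function $\operatorname{sn}$ of nome $q$, with argument and value rescaled. Hence $w'^2=1+Aw^2+Bw^4$, where $A$ and $B$ do not depend on $z$.

Substituting $w=z-\frac12F_2z^3+(\frac18F_2^2-\frac14F_4)z^5+\cdots$ gives $A=-3F_2$ and $B=\frac12(F_2^2-5F_4)$. Now $F_2=-\frac1{12}-2q+\cdots$ and $F_4=\frac1{720}-\frac13q+\cdots$, so $B=q+O(q^2)$. Since $B\in R_4$, we conclude that $B=\vth^8$.
\end{proof}

\begin{prop}\label{propleg}
In Lemma \ref{lemprim} take $\gamma=2\beta$ with $\beta\in L$, $N_1=2i$ and $N_2=2j$. Call the resulting state $u_{ij}$. Then
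\[
\Phi_{u_{ij}}(F_2,F_4,\dots)=\vth^{4(i+j)}P_i(\xi)P_j(\xi),\qquad \xi=\frac{3F_2}{2\vth^4},
\]
where $P_n$ is the $n$th Legendre polynomial.
\end{prop}
\begin{proof}
Since $(b_1,b_2)=0$, the sum over involutions is a product of two factors, one for each of $b_1$ and $b_2$. It therefore suffices to treat $S_N(b)e^\gamma$, where $(b,b)=2$, $(b,\gamma)=1-N$ and $N$ is even.

By the exponential formula for sums over involutions, the value of $\Phi$ on $\mathcal E_b(z)e^\gamma$ is the exponential of
\[
-(b,\gamma)\sum_{k\geq2}\frac{F_k}kz^k+\frac{(b,b)}2\sum_{n,l\geq1}(-1)^{l+1}\frac{(n+l-1)!}{n!\,l!}F_{n+l}z^{n+l}.
\]
For even $k$ we have $\sum_{l=1}^{k-1}(-1)^{l+1}\binom kl=2$. So this expression equals $(N+1)\sum_kF_kz^k/k$, and its exponential is $(z/w)^{N+1}$. The coefficient of $z^N$ is
\[
\Res_{z=0}\frac{dz}{w^{N+1}}=\Res_{w=0}\frac{dw}{w^{N+1}\sqrt{1-3F_2w^2+\vth^8w^4}},
\]
by Lemma \ref{lemode}. The generating function $(1-2\xi y+y^2)^{-1/2}=\sum_nP_n(\xi)y^n$, with $y=\vth^4w^2$, identifies this residue as $\vth^{2N}P_{N/2}(\xi)$.
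\end{proof}

\begin{proof}[Proof of Theorem \ref{thmplus}]
Since $\vth^8\in R_4$ and $(\beta,\beta)\geq2m$ for $\beta\neq0$, formula \eqref{eqplus} shows that the $1$-point functions lie in the stated space.

For the converse we may assume that $k-4m=2n\geq0$. Take $\beta$ of norm $2m$. The states
\[
v_{ij}=u_{ij}+tu_{ij}\qquad(0\leq i\leq j,\ i+j=n)
\]
are primary of weight $k$, and there are $\lfloor n/2\rfloor+1=\dim R_{2n}$ of them.

By orthogonality, $\int_{-1}^1P_iP_jP_l$ vanishes for $l<j-i$ and does not vanish for $l=j-i$. The differences $j-i$ are distinct, so the polynomials $P_iP_j$ are linearly independent. As $\xi$ is not constant, the forms in Proposition \ref{propleg} are a basis of $R_{2n}$.
\end{proof}

\subsection{$\ZZ_2$-orbifolds}
Now let $L$ be unimodular, so that $8\mid d$. Its $\ZZ_2$-orbifold is $V=V_L^+\oplus(V_L^T)^+$, where $(V_L^T)^+$ is the subspace of integral weight. This is a holomorphic, $C_2$-cofinite VOA \cite{FLM,DGM,EMS}.

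\begin{thm}\label{thmorb}
Let $\mathcal P_k$ be the space of functions $\eta(\tau)^dZ_V(v,\tau)$, where $v\in V$ is primary of weight $k$.
\begin{itemize}
\item[(i)] $\mathcal P_k$ contains every modular form of weight $k+d/2$ on $\SL_2(\ZZ)$ that vanishes at $\infty$ to order at least $\max(m,d/16)$.
\item[(ii)] If $d\leq32$ and $k\geq3$, then $\mathcal P_k$ is exactly the space of modular forms of weight $k+d/2$ on $\SL_2(\ZZ)$ that vanish at $\infty$ to order at least $m$.
\end{itemize}
\end{thm}
\begin{proof}
Let $(\beta,\beta)=2m$, let $u\in M\otimes e^{2\beta}$ have square bracket weight $k$, and put $v=u+tu$. By \eqref{eqplus},
\[
G:=\eta^dZ_{V_L^+}(v,\tau)=\psi^{d/8}\vth^{8m}\,\Phi_u(F_2,F_4,\dots).
\]
Next apply Theorem \ref{thmmain} with $(\sigma,g)=(t,1)$ and $\phi=1$. Only $\nu=0$ occurs, and $c(2\beta,0)=2^{d/2-8m}$. Using $\sum_{0<r\in\frac12+\ZZ}y^r/r=\log\frac{1+y^{1/2}}{1-y^{1/2}}$, we find
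\[
\Xi_{2\beta}=\frac{\eta(\tau)^d}{\eta(\tau/2)^d}\left(\frac{\eta(\tau/2)^2}{\eta(\tau)}\right)^{8m}.
\]
By \eqref{eqtable}, the sum over involutions is $\Phi_u(F_2|S,F_4|S,\dots)$. Comparison with \eqref{eqS} shows that $\eta^dZ_{V_L^T}(u;1)=G|S$.

On $V_L^T$ we have $o(v)=2o(u)$. Restricting the trace to integral weights applies the operator $\frac12(1+T)$. Hence
\begin{equation}\label{eqtrace}
\eta^dZ_V(v,\tau)=G+G|S+G|ST.
\end{equation}
By Theorem \ref{thmplus} and its proof, every $G\in\psi^{d/8}\vth^{8m}R_{k-4m}$ arises from a primary state $v$ of this shape.

(i) Let $f$ be a form as in the statement. The form $\psi^{d/8}\vth^{8m}$ has no zeros in the upper half-plane. It has order $m$ in $q$, and its transform by $S$ has order $d/16$. So $f/(\psi^{d/8}\vth^{8m})\in R_{k-4m}$. Taking $G=f/3$ in \eqref{eqtrace} gives $f\in\mathcal P_k$.

(ii) For $d\leq32$ we have $m\leq2$. By Zhu's theorem, $\mathcal P_k$ consists of modular forms of weight $k+d/2$ on $\SL_2(\ZZ)$ (see \cite{Z} and \cite[Section 3]{H2}). They are $O(q)$, because $o(v)\mathbf1=0$. If $m=2$, then $d\geq24$ and $V_1=0$, so they are $O(q^2)$.

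The reverse inclusion follows from (i), unless $m=1$ and $d\in\{24,32\}$. In that case (i) supplies all forms that are $O(q^2)$, and we may assume that $k$ is even. Take $G=\psi^{d/8}\vth^8F_2^{(k-4)/2}$. It has order exactly $1$, while $G|S$ and $G|ST$ are $O(q^{3/2})$. So \eqref{eqtrace} supplies a form of order exactly $1$.
\end{proof}

\begin{rmk}
By \cite{DGM}, the orbifolds in (ii) include all the holomorphic lattice theories of central charge $8$ and $16$, as well as the Leech lattice VOA. We make no claim about those holomorphic VOAs of central charge $24$ that are not $\ZZ_2$-orbifolds of this kind.
\end{rmk}

\section{The Moonshine module}\label{S6}
We now prove Theorem \ref{thmmoon}.

\subsection{Proof of Conjecture (A)}
The Moonshine module is the $\ZZ_2$-orbifold of the Leech lattice, for which $d=24$ and $m=2$. Let $f$ be a cusp form of weight $k$ on $\SL_2(\ZZ)$, and write $\Delta=\eta^{24}$. Then $\Delta f=O(q^2)$, so Theorem \ref{thmorb}(i) gives a primary state $v\in V^\natural_k$ with $Z_{V^\natural}(v,\tau)=f$.

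Automorphisms preserve both the space of primary states and the $1$-point functions. The average of $v$ over the Monster is therefore an invariant primary state with $1$-point function $f$. \hfill$\Box$

\subsection{A counterexample to Conjecture (B)}
Let $v$ be a Monster-invariant primary state of weight $12$ with
\[
Z_{V^\natural}(v,\tau)=\Delta=q-24q^2+252q^3+\cdots.
\]
Let $g$ be an involution of the Monster, and write $Z(v,g,\tau)=\sum_nc_nq^n$.

By \cite{DLM}, this function transforms with weight $12$ under $\Gamma_0(2)$, with the same multiplier as the McKay--Thompson series of $g$. That multiplier is trivial \cite{CN}. The cusp forms of weight $12$ on $\Gamma_0(2)$ are spanned by $\Delta(\tau)$ and $\Delta(2\tau)$, so they all satisfy $c_3=252c_1$. We show that $Z(v,g,\tau)$ does not.

As a Virasoro module, $V^\natural$ is the direct sum of the vacuum module and of the spaces $Q_h\otimes M(24,h)$ for $h\geq2$. Here $M(24,h)$ is an irreducible Verma module, and $Q_h$ is the space of primary states of weight $h$. For $h=2,3,4$ the Monster acts irreducibly on $Q_h$, with the following character values \cite{CN}:
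\[
\begin{array}{c|rrr}
&1&2A&2B\\ \hline
Q_2&196883&4371&275\\
Q_3&21296876&91884&-2324\\
Q_4&842609326&1139374&12974
\end{array}
\]

Put $v_j=v(j+11)$, so that $v_0=o(v)$ and
\begin{equation}\label{eqvir}
[L(n),v_j]=(11n-j)v_{n+j}.
\end{equation}
These relations reduce all matrix coefficients of $v_0$ to those between primary states. Let $\bar v_h$ be the compression of $v_0$ to $Q_h$. The vacuum module contributes nothing to the trace, since $v_0\mathbf1=0$. Thus
\[
Z(v,g,\tau)=\sum_{h\geq2}\Tr_{Q_h}(\bar v_hg)\,q^{h-1}\mathcal F_h(q),
\]
where $\mathcal F_h=1+O(q)$ is determined by \eqref{eqvir}. It is the torus $1$-point conformal block (cf.\ \cite{HJS}), and we compute the terms that we need.

Let $e$ be a highest weight vector of weight $h$, with $\langle e,e\rangle=\langle e,v_0e\rangle=1$, and put $\kappa=12\cdot11$. On $L(-1)e$ the norm is $2h$ and the matrix coefficient of $v_0$ is $2h+\kappa$. In the basis $L(-2)e$, $L(-1)^2e$, the Gram matrix and the matrix coefficients of $v_0$ are
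\[
\Gamma=\begin{pmatrix}4h+12&6h\\6h&4h(2h+1)\end{pmatrix},\qquad
\Gamma'=\Gamma+\kappa\begin{pmatrix}4&26\\26&4(2h+1)+\kappa-2\end{pmatrix}.
\]
So $\mathcal F_h=1+(1+\kappa/2h)q+\Tr(\Gamma^{-1}\Gamma')q^2+\cdots$. For $h=2$,
\[
\Gamma=\begin{pmatrix}20&12\\12&40\end{pmatrix},\qquad\Gamma'=\begin{pmatrix}548&3444\\3444&19840\end{pmatrix}.
\]
We obtain
\[
\mathcal F_2=1+34q+\tfrac{21004}{41}q^2+\cdots,\qquad \mathcal F_3=1+23q+\cdots.
\]

Put $\lambda_h=\Tr\bar v_h$. Replacing $g$ by the identity and comparing with $\Delta$ gives
\[
\lambda_2=1,\qquad\lambda_3=-58,\qquad\lambda_4=\tfrac{44022}{41}.
\]
For $h\leq4$ the operator $\bar v_h$ is a scalar, by Schur's lemma. Hence $\Tr(\bar v_hg)=\lambda_hr_h$, where $r_h=\Tr_{Q_h}g/\dim Q_h$. It follows that $c_1=r_2$ and
\[
c_3-252c_1=\tfrac{1334}{41}\,(8r_2-41r_3+33r_4).
\]
For $g$ in class $2A$ we have $8r_2-41r_3=\frac{744-741}{4189}>0$ and $r_4>0$. For $g$ in class $2B$ we have $r_2,r_4>0$ and $r_3<0$. In both cases $c_3>252c_1$, so $Z(v,g,\tau)$ is not a cusp form. This completes the proof of Theorem \ref{thmmoon}. \hfill$\Box$

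\begin{thebibliography}{BEKT}
\bibitem[A]{A} M.~Ampagouni, \emph{1-point functions for $\ZZ_2$-orbifolds of lattice VOAs}, SIGMA (2026), paper 048; arXiv:2505.02954.
\bibitem[BEKT]{BEKT} B.~Bakalov, J.~Elsinger, V.~G.~Kac and I.~Todorov, \emph{Orbifolds of lattice vertex algebras}, arXiv:2210.11936.
\bibitem[BK]{BK} B.~Bakalov and V.~G.~Kac, \emph{Twisted modules over lattice vertex algebras}, in: Lie Theory and its Applications in Physics V, World Scientific, 2004, 3--26.
\bibitem[BM]{BM} A.~Borel and G.~D.~Mostow, \emph{On semi-simple automorphisms of Lie algebras}, Ann. of Math. \textbf{61} (1955), 389--405.
\bibitem[CN]{CN} J.~H.~Conway and S.~P.~Norton, \emph{Monstrous moonshine}, Bull. London Math. Soc. \textbf{11} (1979), 308--339.
\bibitem[DGM]{DGM} L.~Dolan, P.~Goddard and P.~Montague, \emph{Conformal field theories, representations and lattice constructions}, Comm. Math. Phys. \textbf{179} (1996), 61--120.
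\bibitem[DLM]{DLM} C.~Dong, H.~Li and G.~Mason, \emph{Modular-invariance of trace functions in orbifold theory and generalized Moonshine}, Comm. Math. Phys. \textbf{214} (2000), 1--56.
\bibitem[DM]{DM} C.~Dong and G.~Mason, \emph{Monstrous Moonshine of higher weight}, Acta Math. \textbf{185} (2000), 101--121; arXiv:math/9803116.
\bibitem[DMN]{DMN} C.~Dong, G.~Mason and K.~Nagatomo, \emph{Quasi-modular forms and trace functions associated to free boson and lattice vertex operator algebras}, Internat. Math. Res. Notices (2001), 409--427.
\bibitem[EMS]{EMS} J.~van Ekeren, S.~M\"oller and N.~R.~Scheithauer, \emph{Construction and classification of holomorphic vertex operator algebras}, J. reine angew. Math. \textbf{759} (2020), 61--99.
\bibitem[FLM]{FLM} I.~Frenkel, J.~Lepowsky and A.~Meurman, \emph{Vertex Operator Algebras and the Monster}, Academic Press, 1988.
\bibitem[HJS]{HJS} L.~Hadasz, Z.~Jask\'olski and P.~Suchanek, \emph{Recursive representation of the torus 1-point conformal block}, J. High Energy Phys. 01 (2010), 063.
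\bibitem[H1]{H1} K.~L.~Hurley, \emph{Highest-weight vectors of the moonshine module with non-zero graded trace}, J. Algebra \textbf{261} (2003).
\bibitem[H2]{H2} K.~L.~Hurley, \emph{The space of graded traces for holomorphic VOAs of small central charge}, arXiv:math/0606282.
\bibitem[MM]{MM} G.~Mason and M.~H.~Mertens, \emph{1-point functions for symmetrized Heisenberg and symmetrized lattice vertex operator algebras}, arXiv:2204.08318.
\bibitem[MT]{MT} G.~Mason and M.~P.~Tuite, \emph{Torus chiral $n$-point functions for free boson and lattice vertex operator algebras}, Comm. Math. Phys. \textbf{235} (2003), 47--68.
\bibitem[WY]{WY} M.~Wakimoto and H.~Yamada, \emph{The Fock representations of the Virasoro algebra and the Hirota equations of the modified KP hierarchies}, Hiroshima Math. J. \textbf{16} (1986), 427--441.
\bibitem[Z]{Z} Y.~Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. \textbf{9} (1996), 237--302.
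\end{thebibliography}

\end{document}
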